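\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mu_{\mathrm{opt}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Peel}{\textsf{Peel}}
\newcommand{\Proper}{\textsf{ProperApprox}}

\begin{document}

\title{Robust Low Rank Approximation Without Extra Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a matrix $A$ with $N$ entries, an integer $k$ and a loss $g$, we look for a matrix $B$ of rank at most $k$ minimizing $\sum_{i,j} g(A_{ij}-B_{ij})$. For robust losses, such as those of Huber and Tukey, the known polynomial time algorithms raise the rank by a logarithmic factor. We determine when extra rank can be avoided, for all losses that behave like $|x|^p$ near zero and like $|x|^q$ near infinity, where $p>0$ and $q\ge 0$.

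If $q\le p$, which includes the Huber and Tukey losses, we give a randomized polynomial time $\poly(k\log N)$-approximation of rank at most $k$. If $q>p$, which includes the convex loss $|x|+x^2$, the problem is NP-hard to approximate within $N^c$ for a constant $c>0$, even when $k$ is an arbitrarily small power of $N$.
\end{abstract}

\section{Introduction}

Let $A$ be a real matrix with $n$ rows and $d$ columns, and let $N=nd$. Under a loss function $g$, the price of approximating $A$ by $B$ is $\sum_{i,j} g(A_{ij}-B_{ij})$. For $g(x)=x^2$ the best matrix of rank $k$ is given by the SVD, but a single corrupted entry can ruin it. It is therefore common to use a loss that is quadratic for small errors and milder for large ones.

Most losses in use agree, up to constant factors and a choice of units, with
\[
 g_{p,q}(x)=\begin{cases}|x|^p & |x|\le 1,\\ |x|^q & |x|>1,\end{cases}
\]
for some $p>0$ and $q\ge0$. The Huber, $\ell_1$--$\ell_2$ and Fair losses have $(p,q)=(2,1)$. The Tukey, Welsch, Geman--McClure and truncated square losses have $(p,q)=(2,0)$. The reverse Huber loss and $|x|+x^2$ have $(p,q)=(1,2)$.

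We call an algorithm \emph{proper} if its output has rank at most $k$. Throughout, $k$ is part of the input, so the exponent of a polynomial running time may not depend on it.

\paragraph{Previous work.}
For the squared loss, Har-Peled \cite{H14} obtained a linear time algorithm for fixed $k$ from the following idea. The span of a small uniform sample of rows fits most of the rows, and one can recurse on the outliers. The resulting subspaces are merged, and the rank is brought back to $k$ by an SVD.

For $g(x)=|x|^p$, proper $\poly(k\log N)$-approximations were given by Song et al.\ \cite{SWZ17} for $1\le p<2$, and by Chierichetti et al.\ \cite{CGK17} for all $p\ge1$. The latter algorithm also samples and recurses. Approximation schemes are known for fixed $k$ for several powers, including the Hamming distance \cite{BBB19,CFG24,ABH26}. All these losses are scale invariant.

Song, Woodruff and Zhong \cite[Question 1.1]{SWZ19} asked which general losses admit efficient low rank approximation. Their question has two parts: the first asks for rank $k$, and the second allows rank $\poly(k\log n)$. For the second part they proved a zero-one law for column subset selection. If $g$ is approximately monotone, satisfies an approximate triangle inequality and has a regression algorithm, then sampling and recursing finds $O(k\log n)$ columns that span a good approximation. Every $g_{p,q}$ has the two structural properties, and the ratio is then $\poly(k)$ times that of the regression algorithm. Woodruff and Yasuda \cite{WY23} improved the ratio, again with a number of columns that grows with the size of the matrix. Some growth is unavoidable: for the Huber loss and $k=1$, a constant ratio needs $\Omega(\sqrt{\log n})$ columns \cite{SWZ19}.

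To our knowledge the first part has remained open. No proper polynomial time $\poly(k\log N)$-approximation was known for the Huber or the Tukey loss. Nor was it known whether such an algorithm is impossible for any loss covered by the zero-one law. The known hardness results give constant factors for $|x|^p$ \cite{BBB19} and a logarithmic factor for the Hamming distance \cite{CFG24}.

\paragraph{Our Results.}
We show that the zero-one law does not extend to proper algorithms, and we find the exact dividing line among the losses $g_{p,q}$.
\begin{itemize}
\item If $q\le p$, there is a proper randomized polynomial time algorithm with ratio $O((k\log^2N)^{3p+6})$. It needs no regression oracle and no assumption on $A$. See Theorem~\ref{thm:main}.
\item If $q>p$, it is NP-hard to approximate the price of the best rank $k$ matrix within $N^c$, even for $k\le N^\eps$. See Theorem~\ref{thm:hard}.
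\end{itemize}
Thus, $\min(|x|,x^2)$ is tractable and $\max(|x|,x^2)$ is not, although both are tractable with extra rank.

We apply the sampling and recursion of \cite{H14} twice, first to the rows and then to the columns, and we keep all the coefficients bounded. This leaves a small matrix $M$, in which row $t$ stands for $\nu_t$ rows of $A$ and column $u$ stands for $\omega_u$ columns. If the total budget is $\rho$, then entry $(t,u)$ may be changed by about $g^{-1}(\rho/(\nu_t\omega_u))$. For a pure power these tolerances form a matrix of rank one, so a rescaled SVD finishes the job. This is the step that breaks for other losses.

For $q<p$, the tolerances are the \emph{maximum} of two rank one matrices. We show that reducing the rank of $M$ then amounts to finding a large subspace on which two quadratic forms are both positive, which is a generalized eigenvalue problem. For $q>p$, the tolerances are the \emph{minimum} of two rank one matrices. After rescaling, they are large on a few diagonal blocks and tiny elsewhere. This is a matrix completion problem, and we show that six missing blocks make it NP-hard.

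\section{Preliminaries}

\subsection{Notations}

The exponents $p,q$ are fixed rationals, $g=g_{p,q}$, and hidden constants may depend on them. The input is rational, and $1\le k<\min(n,d)$. We write $Z_i$ for the $i$th row of $Z$, and $Z_I$ for the matrix formed by a list $I$ of rows. The spectral norm is $\|Z\|$, and $\sigma_j(Z)$ is the $j$th largest singular value.

Given positive weights $w$, the \emph{price} of a vector $z$ is $\mu_w(z)=\sum_j w_j\,g(z_j)$. The price of a matrix is the sum of the prices of its rows. We omit $w$ when all the weights are $1$, and we let
\[
 \opt=\inf_{\rank B\le k}\mu(A-B).
\]

Until Section~\ref{sec:hard} we assume $q\le p$, so that $g(x)=\min(|x|^p,|x|^q)$. This function is continuous and nondecreasing in $|x|$, and
\begin{equation}\label{eq:tri}
 g(\lambda x)\le\lambda^p g(x)\quad\text{for }\lambda\ge1,
 \qquad\qquad
 g\Bigl(\sum_{i=1}^r x_i\Bigr)\le r^p\sum_{i=1}^r g(x_i).
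\end{equation}
The second inequality follows from the first, as $|\sum_i x_i|\le r\max_i|x_i|$. We fix the parameters
\[
 L=\lfloor\log_2N\rfloor\ge2,\qquad s=64kL,\qquad m=sL=O(k\log^2N).
\]
Note that $s+1\le m$ and $16L\le m$. We describe the algorithm in exact arithmetic, and deal with rounding in Remark~\ref{rem:bits}.

\subsection{Regression with bounded coefficients}

The loss need not be convex, so we need an approximate regression algorithm. The next lemma combines the local ratio technique \cite{BE85} with Helly's theorem, which was used for the Hamming loss in \cite{AK98}.

\begin{lemma}\label{lem:reg}
Given $a\in\R^r$, $U\in\R^{r\times s}$, weights $w$ and $\beta>0$, one can in polynomial time either find $x\in[-1,1]^s$ with $\mu_w(a-Ux)\le2(s+1)\beta$, or correctly report that $\mu_w(a-Ux)>\beta$ for all $x\in[-1,1]^s$.
\end{lemma}

\begin{proof}
Maintain allowances $z_1,\dots,z_r$, initially zero, and let
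\[
 K_j=\bigl\{x\in[-1,1]^s : w_j\,g\bigl((a-Ux)_j\bigr)\le z_j\bigr\}.
\]
This set is the cube, or its intersection with a slab. If the sets $K_j$ have a common point, we find one by linear programming and return it. Otherwise, we find a minimal subfamily with empty intersection, by trying to drop the sets one at a time. By Helly's theorem it has at most $s+1$ members. We raise each of their allowances by $\beta/r$, and repeat. We give up if the intersection is still empty after $2r$ such rounds.

A returned point has price at most $\sum_jz_j\le2(s+1)\beta$. Now suppose that some $x^*\in[-1,1]^s$ has price at most $\beta$, and let $c_j=w_jg((a-Ux^*)_j)$. In every round $x^*$ lies outside a member of the subfamily, so we raise some $z_j$ with $z_j<c_j$. This can happen at most $\sum_j\lceil c_jr/\beta\rceil\le2r$ times, so we do not give up.
\end{proof}

\section{A sampling lemma}

In this section $Z=B+E$ is a matrix with at most $\max(n,d)$ rows, where $\rank B\le k$ and $\mu_w(E)\le\tau$. The algorithm knows $Z$, $w$ and $\tau$, but not $B$.

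The following is a version of the sampling lemma of \cite{H14}. As in \cite{CGK17,SWZ19}, we use symmetry and a basis of maximum volume in place of the ellipsoid argument given there.

\begin{lemma}\label{lem:sample}
Let $P$ be a set of $n'$ row indices, and let $i_1,\dots,i_s$ be independent uniform samples from $P$. With probability at least $1-1/(8L)$, both of the following hold.
\begin{itemize}
\item[(i)] $\sum_t\mu_w(E_{i_t})\le16m\tau/n'$.
\item[(ii)] For at least half of the indices $i\in P$, there is $x\in[-1,1]^s$ such that
\[
 \mu_w\Bigl(Z_i-\sum_tx_tZ_{i_t}\Bigr)\le20m^{p+1}\tau/n'.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The sum in (i) has expectation at most $s\tau/n'$. By Markov's inequality, (i) fails with probability at most $1/(16L)$.

Say that $i$ is \emph{covered} if $B_i=\sum_tx_tB_{i_t}$ for some $x\in[-1,1]^s$. Given any list of $s+1$ rows of $B$, choose among them a basis of their span that has maximum volume. By Cramer's rule, every other row of the list is a combination of this basis with coefficients in $[-1,1]$. So at most $k$ members of the list are not covered by the other $s$. By symmetry, a fresh uniform index from $P$ is uncovered with probability at most $k/(s+1)$. Hence, the probability that more than $n'/4$ indices are uncovered is at most $4k/(s+1)\le1/(16L)$.

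Suppose that neither failure occurs. At most $n'/4$ indices have $\mu_w(E_i)>4\tau/n'$, so at least $n'/2$ indices are covered and have $\mu_w(E_i)\le4\tau/n'$. For such an index, $Z_i-\sum_tx_tZ_{i_t}=E_i-\sum_tx_tE_{i_t}$. By \eqref{eq:tri}, the price of this vector is at most $(s+1)^p(4+16m)\tau/n'\le20m^{p+1}\tau/n'$.
\end{proof}

The procedure $\Peel(Z,w,\tau)$ starts with the set $P$ of all rows, and repeats the following round until $P$ is empty. Let $n'=|P|$. Sample $s$ rows of $P$, append them to a list $I$, and give each of them the weight $n'$. Fit every row of $P$ to these $s$ rows by Lemma~\ref{lem:reg}, with $\beta=20m^{p+1}\tau/n'$. If fewer than half of the rows receive coefficients, report failure. Otherwise remove $\lceil n'/2\rceil$ such rows from $P$, and store their coefficients, padded with zeros, in the corresponding rows of a matrix $C$. The columns of $C$ are indexed by $I$.

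\begin{lemma}\label{lem:peel}
$\Peel(Z,w,\tau)$ runs in polynomial time. With probability at least $7/8$ it returns a list $I=(i_1,i_2,\dots)$ of at most $m$ rows, weights $\nu_t$ and a matrix $C$ such that:
\begin{itemize}
\item[(A)] $\mu_w(Z-CZ_I)\le40m^{p+3}\tau$.
\item[(B)] $\sum_t\nu_t\,\mu_w(E_{i_t})\le m^2\tau$.
\item[(C)] $\mu_{w'}(CY)\le m^p\sum_t\nu_t\,\mu_{w'}(Y_t)$, for every matrix $Y$ with $|I|$ rows and all weights $w'$.
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $L$ rounds, so with probability at least $7/8$ the conclusion of Lemma~\ref{lem:sample} holds in all of them. Then no round fails. A round removes at most $n'$ rows, each fitted at price at most $2(s+1)\beta\le40m^{p+2}\tau/n'$, which gives (A). By (i), a round contributes at most $16m\tau$ to the sum in (B), and $16L\le m$. Finally, the entries of $C$ lie in $[-1,1]$, each row has at most $s$ nonzero entries, and column $t$ has at most $\nu_t$ nonzero entries. So (C) follows from \eqref{eq:tri}.
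\end{proof}

\section{A merging lemma}

The samples of different rounds have very different weights. We now show how to merge them into a single matrix of rank $k$, while respecting all the weights at once.

\subsection{A common positive subspace of two quadratic forms}

For a single vector, the existence statement below goes back to Dines \cite{D41}. For complex Hermitian forms, statements of this kind are known from the theory of higher rank numerical ranges \cite{LS08,W08}. We need a real and algorithmic version, so we give a direct proof.

\begin{lemma}\label{lem:forms}
Let $H_0,H_1$ be real symmetric $\ell\times\ell$ matrices, and let $r$ and $\eps>0$ be given. Suppose that, for every $\theta\in[0,1]$, the matrix $H_\theta=(1-\theta)H_0+\theta H_1$ has at least $r$ eigenvalues that are at least $3\eps$. Then one can compute in polynomial time an $r$-dimensional subspace on which $H_0$ and $H_1$ are both positive definite.
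\end{lemma}

\begin{proof}
We first perturb the forms. Let $D=\diag(1,\dots,\ell)/\ell$, and for $\eta\in(0,\eps)$ let
\[
 G_0=H_0-2\eps I+\eta D,\qquad G_1=H_1-2\eps I+\eta I,\qquad G_\theta=(1-\theta)G_0+\theta G_1 .
\]
We want $G_0$ and $G_1$ to be nonsingular, and $\det(G_0-zG_1)$ to have simple roots. The two determinants and the discriminant are polynomials in $\eta$ of degree $O(\ell^2)$. None is identically zero, since $(G_0,G_1)/\eta\to(D,I)$ as $\eta\to\infty$. So trying $O(\ell^2)$ values of $\eta$ suffices. As $H_\theta-2\eps I\preceq G_\theta\preceq H_\theta$, every $G_\theta$ has at least $r$ positive eigenvalues, and it is enough to find a subspace on which $G_0$ and $G_1$ are positive definite.

If $G_0f=zG_1f$ and $G_0f'=z'G_1f'$ with $z\ne z'$, then symmetry gives $f^TG_0f'=f^TG_1f'=0$. These products are bilinear, without conjugation. So $\R^\ell$ splits into \emph{lines}, one for each real root, and \emph{planes}, one for each pair of conjugate roots, and these pieces are mutually orthogonal under both forms. Since the forms are nonsingular, $f^TG_0f$ and $f^TG_1f$ are nonzero for every eigenvector $f$. The number of positive eigenvalues of $G_\theta$ is the sum of the corresponding numbers over the pieces.

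Consider a plane, with eigenvector $f$ and nonreal root $z$. Its vectors are $v=\zeta f+\bar\zeta\bar f$ with $\zeta\in\mathbb C$. Writing $\xi=\zeta^2f^TG_1f$, we have $v^TG_1v=2\operatorname{Re}\xi$ and $v^TG_0v=2\operatorname{Re}(\xi z)$. Since $z$ is not real, we can choose $\zeta$ so that both values equal $1$. Replacing $\zeta$ by $\sqrt{-1}\,\zeta$ negates both values. Thus a plane contains a vector that is positive for both forms, and it contributes at most one positive eigenvalue to each $G_\theta$.

On a line spanned by $f$, the value $f^TG_\theta f$ is an affine function of $\theta$ that is nonzero at $0$ and at $1$. If it changes sign in $(0,1)$, then after scaling $f$ it is either $a-\theta$ (a \emph{falling} line) or $\theta-b$ (a \emph{rising} line), with $a,b\in(0,1)$.

Pick a vector that is positive for both forms from every plane, and from every line that is positive on all of $[0,1]$. Suppose that we are still $r'>0$ vectors short. Then, for every $\theta$, at least $r'$ of the falling and rising lines are positive at $\theta$. Taking $\theta=0$ and $\theta=1$ shows that there are at least $r'$ lines of each kind. Sort their thresholds as $a_1\ge a_2\ge\cdots$ and $b_1\le b_2\le\cdots$. We claim that
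\[
 b_j<a_{r'+1-j}\qquad\text{for } j=1,\dots,r'.
\]
Otherwise, at $\theta=b_j$ at most $j-1$ rising lines and at most $r'-j$ falling lines would be positive, a contradiction. For each $j$, pick the sum of the scaled vectors of these two lines. Its value under every $G_\theta$ is $a_{r'+1-j}-b_j>0$.

We have picked at least $r$ vectors, each positive for both forms. They use disjoint sets of pieces, so they are orthogonal under both forms. Any $r$ of them span the required subspace.
\end{proof}

\subsection{Reducing the rank under two scalings}

The next lemma says that, for errors of the form $F_0+XF_1Y$, a one-parameter family of SVDs detects every obstruction to rank $k$. Formulas of a similar shape are known for the structured singular value \cite{Do82} and for real perturbation values \cite{BRQ98}.

\begin{lemma}\label{lem:two}
Let $M$ be an $m_1\times m_2$ matrix, and let $X,Y$ be positive diagonal matrices of orders $m_1,m_2$. For $c>0$, let $\Phi_c=(I+c^2X^2)^{1/2}$ and $\Psi_c=(I+c^{-2}Y^2)^{1/2}$. Suppose that $\gamma>0$ is given, and that
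\begin{equation}\label{eq:local}
 \sigma_{k+1}\bigl(\Phi_c^{-1}M\Psi_c^{-1}\bigr)\le\gamma/2\qquad\text{for all }c>0 .
\end{equation}
Then one can compute in polynomial time matrices $F_0,F_1$, of norm at most $\gamma$, such that $M-F_0-XF_1Y$ has rank at most $k$.
\end{lemma}

\begin{proof}
We may assume that $m_2>k$. On pairs $(v,z)\in\R^{m_2}\times\R^{m_1}$, consider the quadratic forms
\[
 H_0(v,z)=\gamma^2\|v\|^2-\|Mv-Xz\|^2,\qquad H_1(v,z)=\gamma^2\|Yv\|^2-\|z\|^2 .
\]
Fix $\theta\in(0,1)$, and let $c^2=(1-\theta)/\theta$. For $z=c^2X\Phi_c^{-2}Mv$ we have $Mv-Xz=\Phi_c^{-2}Mv$, and so $\|Mv-Xz\|^2+c^{-2}\|z\|^2=\|\Phi_c^{-1}Mv\|^2$. Hence, for this choice of $z$,
\[
 H_\theta(v,z)=(1-\theta)\bigl(\gamma^2\|\Psi_cv\|^2-\|\Phi_c^{-1}Mv\|^2\bigr).
\]
By \eqref{eq:local}, there is a subspace of dimension $m_2-k$ on which $\|\Phi_c^{-1}Mv\|\le(\gamma/2)\|\Psi_cv\|$. On it,
\[
 H_\theta(v,z)\ge\tfrac34\gamma^2\bigl((1-\theta)\|v\|^2+\theta\|Yv\|^2\bigr).
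\]
Also $\|z\|\le\|X^{-1}\|\,\|M\|\,\|v\|$, because $c^2x/(1+c^2x^2)\le1/x$ for $x>0$. Therefore $H_\theta$ has $m_2-k$ eigenvalues that are at least
\[
 3\eps:=\frac{3\gamma^2\min(1,\|Y^{-1}\|^{-2})}{4\bigl(1+\|X^{-1}\|^2\|M\|^2\bigr)} .
\]
By continuity, the same holds for $\theta=0$ and $\theta=1$.

Lemma~\ref{lem:forms} now gives a subspace of dimension $m_2-k$ on which both forms are positive definite. It contains no nonzero pair $(0,z)$, so it is the graph of a linear map $v\mapsto z(v)$ defined on a subspace $V\subseteq\R^{m_2}$ of dimension $m_2-k$. For $v\in V$, set
\[
 F_0v=Mv-Xz(v),\qquad F_1(Yv)=z(v).
\]
Let $F_0$ vanish on $V^\perp$, and let $F_1$ vanish on $(YV)^\perp$. The positivity of $H_0$ and $H_1$ gives $\|F_0\|\le\gamma$ and $\|F_1\|\le\gamma$. The matrix $M-F_0-XF_1Y$ vanishes on $V$, so its rank is at most $k$.
\end{proof}

\subsection{Merging the samples}

\begin{lemma}\label{lem:merge}
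Let $M$ be a matrix with at most $m$ rows and at most $m$ columns, let $\nu_t,\omega_u$ be positive weights, and let $\rho>0$. Suppose that some matrix $B$ of rank at most $k$ satisfies $\nu_t\omega_u\,g(M_{tu}-B_{tu})\le\rho$ for all $t,u$. Then one can compute in polynomial time a matrix $\widehat M$ of rank at most $k$ such that
\[
 \nu_t\omega_u\,g(M_{tu}-\widehat M_{tu})\le(4m)^p\rho\qquad\text{for all }t,u .
\]
\end{lemma}

\begin{proof}
Let $h_{tu}=\rho/(\nu_t\omega_u)$. Dividing entry $(t,u)$ by $h_{tu}^{1/p}$ is a scaling of the rows and the columns, so it preserves rank. Let $M'$ and $B'$ be the scaled matrices. We choose $X=\diag(x_t)$ and $Y=\diag(y_u)$ so that \eqref{eq:local} holds for $M'$ with $\gamma=2m$. For this it suffices to find, for each $c$, a matrix of rank at most $k$ that is within $1$ of $\Phi_c^{-1}M'\Psi_c^{-1}$ in every entry. Lemma~\ref{lem:two} then yields a matrix $\widehat M'$ of rank at most $k$ with
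\begin{equation}\label{eq:entry}
 |M'_{tu}-\widehat M'_{tu}|\le2m(1+x_ty_u)\le4m\max(1,x_ty_u),
\end{equation}
and we obtain $\widehat M$ by undoing the scaling.

\emph{The case $q>0$.} Here $g(x)\le h$ if and only if $|x|\le\max(h^{1/p},h^{1/q})$. Let $e=1/q-1/p$, $x_t=(\rho/\nu_t)^e$ and $y_u=\omega_u^{-e}$. The hypothesis says that $|M'_{tu}-B'_{tu}|\le\max(1,x_ty_u)$. By the Cauchy--Schwarz inequality, $(\Phi_c)_{tt}(\Psi_c)_{uu}\ge1+x_ty_u$. So $\Phi_c^{-1}B'\Psi_c^{-1}$ is the matrix we need. By \eqref{eq:entry}, $|M_{tu}-\widehat M_{tu}|\le4m\max(h_{tu}^{1/p},h_{tu}^{1/q})$, and the claim follows from \eqref{eq:tri}.

\emph{The case $q=0$.} Call the entry $(t,u)$ \emph{free} if $h_{tu}\ge1$, and \emph{bound} otherwise. Since $g\le1$, the claim holds for the free entries whatever $\widehat M$ is. On a bound entry, the hypothesis says that $|M'_{tu}-B'_{tu}|\le1$.

Let $K=\max(1,\max_{t,u}|M'_{tu}|)$. Let $f_t$ be the number of free entries in row $t$, and let $o_u$ be the number of columns $u'$ with $\omega_{u'}\le\omega_u$. Then $(t,u)$ is free if and only if $o_u\le f_t$. Set $x_t=K^{2f_t+2}$ and $y_u=K^{-2o_u}$. We have $x_ty_u\ge K^2$ on free entries, and $x_ty_u\le1$ on bound entries.

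Fix $c$, and let $S=\{t: cx_t<K\}\times\{u: y_u/c<K\}$. Every entry of $S$ is bound, as it has $x_ty_u<K^2$. Outside $S$ we have $(\Phi_c)_{tt}(\Psi_c)_{uu}\ge K\ge|M'_{tu}|$. So the matrix that equals $\Phi_c^{-1}B'\Psi_c^{-1}$ on the rectangle $S$, and is zero elsewhere, is the matrix we need. By \eqref{eq:entry}, every bound entry has $|M_{tu}-\widehat M_{tu}|\le4m\,h_{tu}^{1/p}$, and the claim follows.
\end{proof}

The bound entries in the second case form a staircase. Approximation on such patterns is closely related to Hankel norm approximation of time-varying systems \cite{DV98}.

\section{The algorithm}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.88\linewidth}
\begin{tabbing}
\quad\=\hspace{7.5cm}\=\kill
$\Proper(A,k,\tau)$\\
\> $(I,\nu,C)\leftarrow\Peel(A,\one,\tau)$ \> (sample the rows)\\
\> $(J,\omega,C')\leftarrow\Peel\bigl((A_I)^T,\nu,m^2\tau\bigr)$ \> (sample the columns)\\
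\> $M\leftarrow$ the submatrix of $A$ with rows $I$ and columns $J$\\
\> $\widehat M\leftarrow$ the output of Lemma~\ref{lem:merge} on $M,\nu,\omega$, with $\rho=m^4\tau$\\
\> \textbf{return} $C\widehat MC'^{\,T}$
\end{tabbing}
\end{minipage}}
\caption{The algorithm, for a guess $\tau$ of the optimal price. If any step fails, it returns the zero matrix.}
\label{fig:alg}
\end{figure}

Figure~\ref{fig:alg} puts the pieces together.

\begin{theorem}\label{thm:main}
Let $p>0$ and $0\le q\le p$. Given an $n\times d$ matrix $A$, an integer $k$ and $\delta\in(0,1/2)$, one can compute a matrix $\widehat A$ of rank at most $k$ such that, with probability at least $1-\delta$,
\[
 \mu(A-\widehat A)\le O\bigl((k\log^2N)^{3p+6}\bigr)\cdot\opt .
\]
The running time is polynomial in the input size and in $\log(1/\delta)$.
\end{theorem}

\begin{proof}
Suppose first that $\tau>\opt$, and fix $A=B+E$ with $\rank B\le k$ and $\mu(E)\le\tau$. Assume that the first call to \Peel{} has the properties of Lemma~\ref{lem:peel}. By (B), we have $\mu_\nu((E_I)^T)\le m^2\tau$. So Lemma~\ref{lem:peel} applies to the second call too, and with probability at least $3/4$ both calls have these properties. Property (B) of the second call gives
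\[
 \sum_{t,u}\nu_t\omega_u\,g(E_{i_tj_u})\le m^4\tau .
\]
Thus the restriction of $B$ to $I\times J$ satisfies the hypothesis of Lemma~\ref{lem:merge}. The output $\widehat A=C\widehat MC'^{\,T}$ has rank at most $k$, and
\[
 A-\widehat A=(A-CA_I)+C(A_I-MC'^{\,T})+C(M-\widehat M)C'^{\,T}.
\]
By (A) for the first call, the first term has price at most $40m^{p+3}\tau$. By (C) for the first call and (A) for the second, the second term has price at most
\[
 m^p\,\mu_\nu\bigl((A_I)^T-C'M^T\bigr)\le40m^{2p+5}\tau .
\]
By (C) for both calls and Lemma~\ref{lem:merge}, the third term has price at most
\[
 m^{2p}\sum_{t,u}\nu_t\omega_u\,g(M_{tu}-\widehat M_{tu})\le m^{2p}\cdot m^2\cdot(4m)^pm^4\tau .
\]
By \eqref{eq:tri}, we conclude that $\mu(A-\widehat A)=O(m^{3p+6})\tau$.

It remains to guess $\tau$. Let $\sigma=\sigma_{k+1}(A)$. If $\sigma=0$ we return $A$. Otherwise, every matrix of rank at most $k$ differs from $A$ by at least $\sigma/\sqrt N$ in some entry, while the truncated SVD differs from $A$ by at most $\sigma$ in every entry. Hence
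\[
 0<g(\sigma/\sqrt N)\le\opt\le Ng(\sigma)\le N^{1+p/2}g(\sigma/\sqrt N).
\]
So we can list $O(\log N)$ powers of two, one of which satisfies $\opt<\tau\le2\opt$. We run \Proper{} $O(\log(1/\delta))$ times for each of them, and return the cheapest output.
\end{proof}

\begin{remark}\label{rem:bits}
The running time is polynomial in the bit model. The slab widths in Lemma~\ref{lem:reg} and the scaling factors in Lemma~\ref{lem:merge} can be rounded up to powers of two. Norms, singular values and prices are needed only up to a factor of two. This changes the bounds by constant factors.

In Lemma~\ref{lem:forms}, each eigenvector is a column of the adjugate of $G_0-zG_1$, where $z$ is a simple root of a rational polynomial of polynomial size. Every quantity whose sign we test, or by which we divide, is an algebraic number of polynomial degree and polynomial logarithmic height. Such a number is either zero or at least $2^{-\poly}$ in absolute value, and polynomially many of its bits can be computed in polynomial time \cite{BPR06}. Scale the chosen vectors so that their values under both forms are at least $1$. Their norms are then at most $2^{\poly}$. Rounding them to polynomially many bits keeps both Gram matrices diagonally dominant, and gives a rational subspace. From it, $F_0$ and $F_1$ are computed exactly, so the rank of the output is at most $k$ exactly.
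\end{remark}

\begin{remark}
The case $(p,q)=(2,0)$ gives a worst-case guarantee for robust PCA with noise. Suppose that $A=B+F+S$, where $\rank B\le k$, $\|F\|_F\le\eta$, and $S$ has at most $r$ nonzero entries, for given $\eta,r>0$. Measure the entries in units of $\eta/\sqrt r$, so that $\opt\le2r$. Let $\alpha$ be the ratio in Theorem~\ref{thm:main}, and split $A-\widehat A$ into its entries that are at most one unit in absolute value and the rest. We get $A=\widehat A+\widehat F+\widehat S$, where $\rank\widehat A\le k$, $\|\widehat F\|_F^2\le2\alpha\eta^2$, and $\widehat S$ has at most $2\alpha r$ nonzero entries. No incoherence of $B$ and no randomness of $S$ is needed.
\end{remark}

\section{A lower bound}\label{sec:hard}

We now let $0<p<q$, so that $g(x)=\max(|x|^p,|x|^q)$. Low rank matrix completion is well known to be NP-hard \cite{P96}. We need hardness when the missing entries form a constant number of diagonal blocks, because each additional block multiplies the size of our instance by a polynomial factor. We get it by expressing matrix equations through linear dependencies, in the spirit of von Staudt's constructions.

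\subsection{Completing six diagonal blocks}

We reduce from \textsc{Exact Cover} \cite{K72}. After padding, an instance consists of $G\in\{0,1\}^{r\times r}$ and $b\in\{0,1\}^r$, with $r\ge2$. A solution is a vector $x\in\{0,1\}^r$ with $Gx=b$.

Let $D=\diag(1,\dots,r)$, and let $e_1$ be the first unit vector. For $v=(u_1,u_2,y_1,y_2)\in(\R^r)^4$, define $r\times4r$ matrices $Q_l$ and $R_l$ by the following table.
\[
\begin{array}{c|cccccc}
 l&1&2&3&4&5&6\\ \hline
 Q_lv&u_1&u_2&u_1+u_2&u_1+Du_2&y_1+u_2&(I-\one e_1^T)u_1\\
 R_lv&y_1&y_2&y_1+y_2&y_1+Dy_2&y_1+y_2&Gy_1-be_1^Tu_1
\end{array}
\]
Stack these matrices into $Q$ and $R$. For $X=\diag(X_1,\dots,X_6)$, with $r\times r$ blocks, let
\[
 T(X)=\begin{pmatrix}Q&-I\\R&-X\end{pmatrix}.
\]
This matrix has $12r$ rows and $10r$ columns. It acts on vectors $(v,z)$, where $z=(z_1,\dots,z_6)\in(\R^r)^6$.

\begin{lemma}\label{lem:gadget}
There is an absolute constant $c_0$ for which the following holds.
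\begin{itemize}
\item[(i)] If the instance has a solution, then $\rank T(X)=8r$ for some block diagonal $X$ with entries in $\{-1,0,1\}$.
\item[(ii)] Suppose that $\Lambda\ge r$, that $X$ is block diagonal with entries in $[-\Lambda,\Lambda]$, and that some matrix of rank at most $8r$ is within $\eta\le\Lambda^{-c_0}$ of $T(X)$ in every entry. Then the instance has a solution.
\end{itemize}
\end{lemma}

\begin{proof}
The first $8r$ rows of $T(X)$ vanish on $(v,z)$ if and only if $z=Qv$, $y_1=X_1u_1$ and $y_2=X_2u_2$. Let $\Pi$ be the square block formed by these rows and the columns of $y_1,y_2,z$. A linear system with matrix $\Pi$ is solved by substitution: first for $z_1,z_2$, then for $y_1,y_2$, and then for $z_3,\dots,z_6$. So $\Pi$ is invertible. Its Schur complement acts on $(u_1,u_2)$, and equals
\[
 S(X)=\begin{pmatrix}
 X_1-X_3&X_2-X_3\\
 X_1-X_4&DX_2-X_4D\\
 X_1-X_5X_1&X_2-X_5\\
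 GX_1-be_1^T-X_6(I-\one e_1^T)&0
 \end{pmatrix}.
\]

(i) Given a solution $x$, take $X_1=\dots=X_5=\diag(x)$ and $X_6=G\diag(x)-be_1^T$. Since $X_6\one=0$, we get $S(X)=0$, and so the rank is $8r$.

(ii) Write $\approx$ for equality up to an error of $\eta\Lambda^{O(1)}$, where the exponent is an absolute constant. We have $\|T(X)\|\le\Lambda^{O(1)}$, and the substitution above shows that $\|\Pi^{-1}\|\le\Lambda^{O(1)}$. So, for $c_0$ large enough, the corresponding block $\Pi'$ of the nearby matrix is invertible, and $\Pi'^{-1}\approx\Pi^{-1}$. That matrix has rank at most $8r$, so its Schur complement is zero. Hence $S(X)\approx0$.

It follows that $X_l\approx X_1$ for $l\le5$, that $DX_1\approx X_1D$, and that $X_1^2\approx X_1$. The $(i,j)$ entry of $DX_1-X_1D$ is $(i-j)(X_1)_{ij}$, so the off-diagonal entries of $X_1$ are $\approx0$. Each diagonal entry $\xi$ then satisfies $\xi(1-\xi)\approx0$. Since $\min(|\xi|,|1-\xi|)\le2|\xi(1-\xi)|$, we get $X_1\approx\diag(x)$ for some $x\in\{0,1\}^r$. Applying the last block row of $S(X)$ to $u_1=\one$ gives $Gx\approx b$. Both sides are integral, so $Gx=b$ if $c_0$ is large enough.
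\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:hard}
Let $0<p<q$. There is a constant $c>0$ such that, for every fixed $\eps>0$, it is NP-hard to approximate $\opt$ within a factor of $N^c$, even on instances with $k\le N^\eps$. In particular, there is no proper randomized polynomial time $\poly(k\log N)$-approximation, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

\begin{proof}
Let $\kappa=(1/p+1/q)/2$ and $\lambda=(1/p-1/q)/2>0$. Let $W$ be a sufficiently large fixed power of $r$, chosen so that $W^\kappa$ is an integer.

Assign levels to the rows and columns of $T(X)$. The rows of $Q$ have level $0$, and the rows of $R_l$ have level $l$. The columns of $z_l$ have level $l$, and the columns of $v$ have level $7$. For an entry $(i,j)$, let $\Delta_{ij}$ be the level of its column minus the level of its row. Then $\Delta_{ij}=0$ exactly on the six blocks $X_l$.

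Let $A'_{ij}=W^{\kappa\Delta_{ij}}T(0)_{ij}$, which is a scaling of the rows and columns of $T(0)$. Form $A$ from $A'$ by repeating each row of level $l$ a total of $W^l$ times, and each column of level $l$ a total of $W^{7-l}$ times. The entry $(i,j)$ of $A'$ appears $W^{7-\Delta_{ij}}$ times in $A$. Set $k=8r$ and $\tau=6r^2W^7$. We have $W^{12}\le N\le120r^2W^{12}\le W^{13}$. So the construction takes polynomial time, and $k\le N^\eps$ when $W$ is a large enough power of $r$.

Suppose that the instance has a solution. Scale and repeat the matrix $T(X)$ of Lemma~\ref{lem:gadget}(i) in the same way. The result has rank $k$. It differs from $A$ in at most $6r^2W^7$ entries, by $1$ in each. So $\opt\le\tau$.

Conversely, let $\Gamma=W^{p\lambda/(2c_0+2)}$, and suppose that a matrix $B$ of rank at most $k$ has $\mu(A-B)\le\Gamma\tau$. Keep one uniformly random copy of each row and each column of $A'$, and let $B'$ be the resulting submatrix of $B$. The expectation of $\sum_{i,j}W^{7-\Delta_{ij}}g(A'_{ij}-B'_{ij})$ is $\mu(A-B)$. So, for some choice of the copies, every entry satisfies
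\[
 g(A'_{ij}-B'_{ij})\le hW^{\Delta_{ij}},\qquad\text{where }h=6r^2\Gamma\ge1 .
\]
Undoing the scaling turns $B'$ into a matrix $T(0)+F$ of rank at most $k$. Since $g(x)\ge|x|^p$ and $g(x)\ge|x|^q$,
\[
 |F_{ij}|\le W^{-\kappa\Delta_{ij}}\,h^{1/p}\min\bigl(W^{\Delta_{ij}/p},W^{\Delta_{ij}/q}\bigr)=h^{1/p}\,W^{-\lambda|\Delta_{ij}|}.
\]
Let $\Lambda=\max(r,h^{1/p})$, and let the blocks $-X_l$ be the entries of $F$ with $\Delta_{ij}=0$. They are bounded by $\Lambda$, and $T(0)+F$ is within $\eta=\Lambda W^{-\lambda}$ of $T(X)$ in every entry. By the choice of $\Gamma$, we have $\Lambda^{c_0+1}\le r^{O(1)}W^{\lambda/2}\le W^\lambda$ when $W$ is a large enough power of $r$. Thus $\eta\le\Lambda^{-c_0}$, and by Lemma~\ref{lem:gadget}(ii) the instance has a solution.

We have a gap of $\Gamma\ge N^{p\lambda/(26c_0+26)}$, and the theorem holds for any $c$ smaller than this exponent. For the last claim, choose $\eps$ so small that the given polynomial in $k\log N$ is $o(N^c)$.
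\end{proof}

\section{Conclusions}

Assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$, the loss $g_{p,q}$ has a proper polynomial time $\poly(k\log N)$-approximation if and only if $q\le p$. Sampling and recursing on the outliers works equally well on both sides of this line. The difference lies entirely in the step that merges the samples.

We made no attempt to optimize the exponent in Theorem~\ref{thm:main}, and we do not know whether the dependence of the ratio on $\log N$ can be removed. Our results also do not classify losses with three or more regimes. It is natural to ask whether every loss in the zero-one law of \cite{SWZ19} for which $\log g(e^t)$ is concave admits a proper algorithm. The merging step would then involve more than two quadratic forms, so Lemma~\ref{lem:forms} does not apply.

\end{document}
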